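# Renormalization of circle maps with breaks: all irrational rotation numbers and the sharp smoothness class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a circle homeomorphism with finitely many breaks, any irrational rotation number, and $D\log Df\in L\sqrt{\log L}$. We prove that its renormalizations approach Möbius maps in $C^1$ with square-summable errors, and approach affine maps when the mean nonlinearity vanishes. Neither the Orlicz class nor the exponent $2$ can be improved. If $D\log Df\in L^p$, the second derivatives converge in $L^p$. This convergence can be arbitrarily slow, which corrects an estimate of Begmatov, Cunha and Dzhalilov. As an application, we prove their conjecture on absolute continuity of the conjugacy, for break-equivalent maps.

## 1. Results

### Notation

Let $\mathcal P$ be the class of orientation-preserving homeomorphisms $f$ of $\mathbb T=\mathbb R/\mathbb Z$ with irrational rotation number $\rho$ and finitely many marked points, such that on each closed arc between marked points $f$ is $C^1$, $Df>0$, and $\log Df$ is absolutely continuous. At marked points $Df$ means the right derivative. Put
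$$N=D\log Df,\qquad \bar N=\int_{\mathbb T}N,\qquad V=\operatorname{Var}\log Df,\qquad \Lambda=1+\int_{\mathbb T}|N|\sqrt{\log(e+|N|)}.$$
The variation $V$ includes the jumps. We write $N\in L\sqrt{\log L}$ if $\Lambda<\infty$. The condition $\bar N=0$ says that the product of the jump ratios of $Df$ is $1$.

Let $\mu$ be the invariant probability measure. Let $a_n$ and $p_n/q_n$ be the partial quotients and convergents of $\rho$, and let $\ell_n=|q_n\rho-p_n|$. Arcs are half-open, $|E|$ is Lebesgue measure, and $N_J$ is the Lebesgue average of $N$ on $J$.

A **tower of level $n\ge3$** is a pair $(J,q)$, where $J$ is an arc with $\mu(J)\le\ell_n$ and $1\le q\le q_{n+1}$. Its floors $J_i=f^iJ$, $0\le i<q$, are disjoint. Write
$$U=\bigcup_{i<q}J_i,\qquad s=\int_UN .$$
The tower is **regular** if no floor has a marked point in its interior. In that case let $G:[0,1]\to[0,1]$ be the map $f^q|_J$, rescaled affinely in domain and range.

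If $J,\dots,f^{q-1}J$ are disjoint and $q_n<q\le q_{n+1}$, then $\mu(J)\le\ell_n$. So regular towers include the smooth branches of all first return maps, in particular those of Rauzy–Veech renormalization.

The Möbius maps
$$M_t(z)=\frac{z}{z+(1-z)e^{t/2}}$$
satisfy $M_t\circ M_{t'}=M_{t+t'}$. The map $M_s$ is the approximant called $F_n$ in [BCD]. Define
$$\delta_n=\sup\|G-M_s\|_{C^1},\qquad \delta_{n,p}=\sup\|D^2G-D^2M_s\|_{L^p},\qquad \gamma_n=\sup\big|s-|U|\bar N\big|.$$
The first two suprema are over regular towers of level $n$. The third is over all towers of level $n$.

### Previous results

*Smoothness above $C^2$.* Exponential approximation by Möbius maps is due to Khanin and Vul [KV] for one break, and to Cunha and Smania [CS1] for several breaks with bounded combinatorics. For piecewise $C^{2+\nu}$ maps it is known in $C^1$ for every irrational rotation number; see [KT, GK] and the introduction of [GGY].

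When $\bar N=0$ and the combinatorics are bounded, Cunha and Smania obtain convergence to affine maps at rate $\lambda^{\sqrt n}$, and $C^1$ rigidity [CS1, CS2]. Exponential convergence and $C^1$ rigidity are known for piecewise $C^3$ maps with $\bar N=0$ and typical Rauzy–Veech combinatorics [GU, BT]. Without assuming $\bar N=0$, [GGY] proves rigidity for small, well separated breaks and bounded type.

*Low smoothness.* For diffeomorphisms with $N\in L^p$, $p>1$, Katznelson and Ornstein [KO] proved a square-summable Denjoy inequality and, for bounded type, absolute continuity of the linearizing conjugacy. See [LW] for recent refinements in the $C^2$ class. Maps with one break are treated in [BDM], and under Zygmund conditions in [ANA].

For several breaks, the best result I know is that of Begmatov, Cunha and Dzhalilov [BCD, Theorems 3.1 and 3.2]. It assumes **bounded combinatorics** and $N\in L^p$ with $p>1$. It asserts that $\|G-M_s\|_{C^1}$ and $\|D^2G-D^2M_s\|_{L^1}$ are square-summable along Rauzy–Veech induction, and that $M_s$ may be replaced by the identity if $\bar N=0$. The authors conjecture an extension to Roth type, and absolute continuity of conjugacies when $\bar N=0$. Begmatov and Cunha [BC] conjecture the extension to all genus one combinatorics.

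### New results

**Theorem 1.** *Let $f\in\mathcal P$. No condition is imposed on the irrational number $\rho$, or on the positions and sizes of the breaks.*

*(a) If $N\in L\sqrt{\log L}$, then*
$$\Big(\sum_n(\delta_n^2+\gamma_n^2)\Big)^{1/2}\le C(V)\,\Lambda .$$

*(b) If $N\in L^p$ with $1\le p<\infty$, then $\delta_n$, $\gamma_n$ and $\delta_{n,p}$ tend to $0$.*

*(c) If $f$ is piecewise $C^{2+\nu}$ with $0<\nu\le 1$, then $\delta_n$, $\gamma_n$ and $\delta_{n,\infty}$ tend to $0$ exponentially.*

Since $M_t$ is smooth in $t$, all these estimates also hold with $M_{|U|\bar N}$ in place of $M_s$. When $\bar N=0$, this map is the identity. In (c), the new point is the estimate of $\gamma_n$ for every rotation number.

To state sharpness, cut a circle diffeomorphism at $0$ and view it as a generalized exchange of two intervals. Let $G_n$ be the rescaled left branch after $n$ elementary Rauzy–Veech steps, and put
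$$E_n=\inf_t\|G_n-M_t\|_{C^1},\qquad E_n'=\inf_t\|D^2G_n-D^2M_t\|_{L^1}.$$

**Theorem 2.** *Each of the following is realized by a $C^1$ diffeomorphism $f\in\mathcal P$. In (a)–(c), $\rho=(\sqrt5-1)/2$.*

*(a) Given a nondecreasing $L\ge0$ with $L(t)=o(\sqrt{\log t})$: $\int|N|L(|N|)<\infty$ and $\sum E_n^2=\infty$.*

*(b) $N\in L^p$ for all $p<\infty$, and $\sum E_n^r=\infty$ for all $0<r<2$.*

*(c) Given a sequence $\varepsilon_n\to0$: $f$ is $C^2$, and $E'_n\ge\varepsilon_n$ on a set of $n$ of upper density one.*

*(d) For a suitable irrational $\rho$: $N\in L^{4/3}$ and $\sum E_n^2=\infty$.*

The map in (c) satisfies all hypotheses of [BCD, Theorems 3.1 and 3.2]. Taking $\varepsilon_n=1/\log n$ shows that **the square-summability of second-derivative errors asserted there is false**. Theorem 1(b) is the correct replacement.

Part (d) shows that for unbounded combinatorics time cannot be counted in elementary steps. With time counted in continued-fraction levels, Theorem 1(a) proves the conjectured $C^1$ estimate for every irrational rotation number. For bounded combinatorics the two counts are equivalent (§6).

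Maps $f,g\in\mathcal P$ are **break-equivalent** via an orientation-preserving homeomorphism $h$ if $h\circ f=g\circ h$ and, for every $x$, the jump of $\log Df$ at $x$ equals the jump of $\log Dg$ at $h(x)$.

**Theorem 3.** *Let $f,g\in\mathcal P$ be break-equivalent via $h$, with zero mean nonlinearity.*

*(a) If $\sup a_n<\infty$ and both nonlinearities lie in $L\sqrt{\log L}$, then $h$ and $h^{-1}$ are absolutely continuous, with derivatives in $L^p$ for all $p<\infty$.*

*(b) If $\log a_n=o(n)$ and both maps are piecewise $C^{2+\nu}$, then $h$ is a $C^1$ diffeomorphism.*

Part (a) proves the absolute continuity conjectured in [BCD], in the break-equivalent form given in [BC]. With $g$ a rotation, it extends the Katznelson–Ornstein theorem from $L^p$ to $L\sqrt{\log L}$. Part (b) covers almost every $\rho$ and, unlike [CS2, BT], every position of the breaks.

*Methods.* The use of martingales comes from [KO], and the comparison with a composition of Möbius maps from [KV, CS1]. The main new ingredients are Lemmas 2 and 4. Lemma 2 uses a recursion of Lasota–Yorke type. Lemma 4 is a local, quantitative form of the uniqueness of the conformal measure [DY].

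## 2. Geometry

In §§2–5, positive constants $c,C$ depend only on $V$ unless stated otherwise. We use the following classical facts [H, Chapters V–VI].

* $\ell_{n-1}=a_{n+1}\ell_n+\ell_{n+1}$ and $\frac12\le q_{n+1}\ell_n\le1$. In particular $\ell_{n+2}\le\ell_n/2$ and $\ell_3<1/4$.
* The points $j\rho$, $0\le j<q_{n+1}$, cut $\mathbb T$ into arcs of lengths $\ell_n$ and $\ell_n+\ell_{n+1}$.
* (Denjoy.) The map $f$ is topologically conjugate to the rotation by $\rho$, and $|\log Df^{q_n}|\le V$.

**Lemma 1.** *There is $\lambda=\lambda(V)<1$ with the following property. Let $m\ge n\ge1$, and let $I,I'$ be arcs whose closures meet, with $\mu(I)\ge\ell_n$ and $\mu(I')\le8\ell_m$. Then*
$$|I'|\le C\lambda^{m-n}|I|.$$
*In particular, $\mu(I')\le 8\ell_m$ implies $|I'|\le C\lambda^m$.*

*Proof.* Let $T_t$ be the rotation by $t$, transported by the conjugacy. Then $T_{\ell_n}=f^{\pm q_n}$ is $e^V$-bi-Lipschitz. Put $r_n(x)=|[x,T_{\ell_n}x)|$. Clearly $r_{n+1}\le r_n$. Since $2\ell_{n+2}\le\ell_n$, we also have $(1+e^{-V})r_{n+2}\le r_n$. Hence $r_m\le C\lambda^{m-n}r_n$ with $\lambda=(1+e^{-V})^{-1/2}$.

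Let $x\in\bar I\cap\bar I'$. Choose a closed arc $\Delta\subset\bar I$ containing $x$ with $\mu(\Delta)=\ell_n$. Then $[x,T_{\ell_n}x)\subset\Delta\cup T_{\ell_n}\Delta$, so $r_n(x)\le(1+e^V)|I|$. The arc $I'$ is covered by the images of $[x,T_{\ell_m}x]$ under $T_{j\ell_m}$, $|j|\le8$. Thus $|I'|\le Cr_m(x)$. ∎

Suppose $\mu(A)\le2\ell_m$ and $0\le j\le q_{m+1}$. The arcs $f^iA$, $0\le i<j$, cover each point at most twice, so
$$\operatorname{Var}_A\log Df^j\le2V. \tag{1}$$

## 3. A square-function estimate

Call a sequence of bounded functions $(\chi_n)$ *subgaussian with constant $B$* if
$$\int\exp\Big(\sum c_n\chi_n\Big)\le\exp\Big(B\sum c_n^2\Big)$$
for every finitely supported real sequence $(c_n)$. For such a sequence,
$$\Big\|\Big(\int N\chi_n\Big)_n\Big\|_{\ell^2}\le C(B)\Lambda. \tag{2}$$

To see this, let $\sum c_n^2=1$ and $b=|\sum c_n\chi_n|/\sqrt{8B}$. The exponential Chebyshev inequality gives $|\{b>t\}|\le2e^{-2t^2}$, so $\int be^{b^2}$ is bounded by an absolute constant. Now integrate
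$$|N|b\le|N|\sqrt{\log(e+|N|)}+be^{b^2}$$
and take the supremum over $(c_n)$.

For an arc $\Delta$ define
$$\omega(\Delta)=\sup_{J\subset\Delta}\Big|\int_J(N-N_\Delta)\Big|,$$
where $J$ runs over subarcs. If $J'\subset J\subset\Delta$, then
$$\int_{J'}(N-N_J)=\int_{J'}(N-N_\Delta)-\frac{|J'|}{|J|}\int_J(N-N_\Delta).$$
Hence $\omega(J)\le2\omega(\Delta)$.

**Lemma 2.** *Let $K\ge1$ and $0<\lambda<1$. For each $n\ge1$ let $\mathcal F_n$ be a finite family of disjoint arcs. Suppose that $|\Delta'|\le K\lambda^{m-n}|\Delta|$ whenever $m\ge n$ and $\Delta\in\mathcal F_n$ meets $\Delta'\in\mathcal F_m$. Then*
$$\Big\|\Big(\sum_{\Delta\in\mathcal F_n}\omega(\Delta)\Big)_n\Big\|_{\ell^2}\le C(K,\lambda)\Lambda .$$

*Proof.* We may assume that only finitely many families are nonempty. Let $\chi_n$ be any $C^1$ function, compactly supported in the interiors of the arcs of $\mathcal F_n$, such that
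$$|\chi_n|\le1,\qquad\int_\Delta\chi_n=0,\qquad\int_\Delta|\chi_n'|\le4\qquad(\Delta\in\mathcal F_n).$$
On each $\Delta$, every function $\pm(1_J-\frac{|J|}{|\Delta|}1_\Delta)$ is a bounded a.e. limit of such functions: contract it slightly towards the midpoint of $\Delta$ and mollify. By (2), it therefore suffices to prove that $(\chi_n)$ is subgaussian with a constant depending only on $K$ and $\lambda$.

Put
$$r_n(x)=\max\{\lambda^{n-m}|\Delta'|:\ m\ge n,\ x\in\Delta'\in\mathcal F_m\},$$
with $\max\emptyset=0$. Then $r_{n+1}\le\lambda r_n$ everywhere, and $|\Delta|\le r_n\le K|\Delta|$ on $\Delta\in\mathcal F_n$.

Fix $\epsilon\in(0,1)$ with $\lambda':=\lambda e^{2\epsilon}(1+4K\epsilon)<1$. The terms with $|c_n|>\epsilon$ contribute at most $\epsilon^{-1}\sum c_n^2$ to $\sum c_n\chi_n$ at every point. So we may assume $|c_n|\le\epsilon$ for all $n$. Set
$$w_n=\exp\sum_{j<n}c_j\chi_j,\qquad Z_n=\int w_n,\qquad Y_n=\int r_n|w_n'|,\qquad y_n=Y_n/Z_n.$$
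For $\Delta\in\mathcal F_n$ we have
$$\Big|\int_\Delta w_n\chi_n\Big|\le|\Delta|\int_\Delta|w_n'|\le\int_\Delta r_n|w_n'|$$
and
$$\int_\Delta r_nw_n|\chi_n'|\le4K|\Delta|\sup_\Delta w_n\le4K\int_\Delta(w_n+r_n|w_n'|).$$
Using $e^t\le1+t+t^2$ for $|t|\le1$, and the product rule, we get
$$Z_{n+1}\le(1+c_n^2)Z_n+|c_n|Y_n,\qquad Y_{n+1}\le\lambda e^\epsilon\big(Y_n+4K|c_n|(Z_n+Y_n)\big).$$
Also $Z_{n+1}\ge e^{-\epsilon}Z_n$. Therefore $y_{n+1}\le\lambda'y_n+4K|c_n|$. Since $y_1=0$, this gives $\|y\|_{\ell^2}\le4K(1-\lambda')^{-1}\|c\|_{\ell^2}$. Finally $Z_1=1$, so
$$\log Z_{n+1}\le\sum_j(c_j^2+|c_j|y_j)\le\Big(1+\frac{4K}{1-\lambda'}\Big)\sum_j c_j^2 .\qquad∎$$

Let $\Omega_n$ be the supremum of $\sum_{\Delta\in\mathcal F}\omega(\Delta)$ over families $\mathcal F$ of disjoint arcs with $\ell_n\le\mu(\Delta)\le8\ell_n$. Let $\tau_n$ be the supremum of $\int_J|N|$ over arcs with $\mu(J)\le\ell_n$. Then
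$$\|\Omega\|_{\ell^2}+\|\tau\|_{\ell^2}\le C\Lambda. \tag{3}$$

For $\Omega$, choose for each $n$ a family realizing at least $\Omega_n/2$, and apply Lemmas 1 and 2. For $\tau$, Lemma 1 gives
$$\tau_n\le C\lambda^{n/2}+\int|N|\,1_{\{|N|>\lambda^{-n/2}\}}.$$
By Minkowski's inequality, the $\ell^2$ norm of the last term is at most
$$\int|N|\,\big(\#\{n:\lambda^{-n/2}<|N|\}\big)^{1/2}\le C\Lambda.$$

## 4. Approximation by Möbius maps

**Lemma 3.** *For a regular tower put $s_i=\int_{J_i}N$. Then, for $1\le p\le\infty$,*
$$\|G-M_s\|_{C^1}\le C\sum_i\big(\omega(J_i)+s_i^2\big),$$
$$\|D^2G-D^2M_s\|_{L^p}\le C\Big\|\sum_i(N-N_{J_i})1_{J_i}\Big\|_{L^p}+C\sum_is_i^2 .$$

*Proof.* For diffeomorphisms of $[0,1]$ write $\mathcal N\phi=D\log D\phi$, and put
$$d_0(\phi,\psi)=\operatorname{osc}(\log D\phi-\log D\psi),\qquad d_p(\phi,\psi)=\|\mathcal N\phi-\mathcal N\psi\|_{L^p}.$$
Note that $d_0\le d_p$. Because the floors are disjoint, all maps below have $|\log D\phi|\le C$, and all Möbius parameters satisfy $|t|\le V$. Since $D\phi=D\psi$ at some point,
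$$\|\phi-\psi\|_{C^1}\le Cd_0(\phi,\psi),\qquad\|D^2\phi-D^2M_t\|_{L^p}\le Cd_p(\phi,M_t).$$

We have
$$\mathcal NM_t(z)=\frac{2(e^{t/2}-1)}{z+(1-z)e^{t/2}}.$$
This function is bounded in $C^1$ and equals $t+O(t^2)$. The chain rule $\mathcal N(\phi\circ\chi)=(\mathcal N\phi\circ\chi)D\chi+\mathcal N\chi$ now gives, for $*\in\{0,p\}$,
$$d_*(M_t\circ\phi\circ\chi,\ M_t\circ\psi\circ\chi)\le Cd_*(\phi,\psi).$$
Indeed, composition with $M_t$ adds an error of at most $C\|\phi-\psi\|_{C^1}$, and composition with $\chi$ is a bi-Lipschitz change of variable.

Let $\phi_i$ be the rescaling of $f|_{J_i}$, and let
$$H_i=M_{s_i+\dots+s_{q-1}}\circ\phi_{i-1}\circ\dots\circ\phi_0.$$
Then $H_0=M_s$, $H_q=G$, and $d_*(H_{i+1},H_i)\le Cd_*(\phi_i,M_{s_i})$. A change of variable gives
$$d_0(\phi_i,M_{s_i})\le\omega(J_i)+Cs_i^2,\qquad d_p(\phi_i,M_{s_i})\le|J_i|^{1-1/p}\|N-N_{J_i}\|_{L^p(J_i)}+Cs_i^2 .$$
Sum over $i$, using Hölder's inequality for the second estimate. ∎

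**Proof of the estimates for $\delta_n$ and $\delta_{n,p}$ in Theorem 1.** Enlarge $J$ to an arc $\Delta$ with $\mu(\Delta)=\ell_n$. The arcs $f^i\Delta$, $0\le i<q$, are disjoint, so $\sum\omega(J_i)\le2\Omega_n$. Also $\sum s_i^2\le V\tau_n$. Hence
$$\delta_n\le C(\Omega_n+\tau_n),$$
and (3) gives the bound in (a).

For a family $\mathcal F$ of disjoint arcs put $\Pi_{\mathcal F}N=\sum_{\Delta\in\mathcal F}(N-N_\Delta)1_\Delta$. These operators have norm at most $2$ on $L^p$. Applied to a fixed continuous function, they tend to zero uniformly as the largest arc length tends to zero. By density, $\|\Pi_{\mathcal F}N\|_{L^p}\to0$ when $N\in L^p$ and $p<\infty$. Moreover $\sum_{\mathcal F}\omega(\Delta)\le\|\Pi_{\mathcal F}N\|_{L^1}$ and $\tau_n\to0$. This gives $\Omega_n,\delta_n,\delta_{n,p}\to0$ in (b).

In (c), let the constants depend on $f$, and consider arcs of length at most $C\lambda^n$. Then $|N-N_\Delta|\le C\lambda^{\nu n}$ on every arc with no interior marked point. The remaining arcs are bounded in number and contribute $O(\lambda^n)$ in $L^1$. Thus $\|\Pi_{\mathcal F}N\|_{L^1}$, $\Omega_n$, $\tau_n$, $\delta_n$ and $\delta_{n,\infty}$ are all $O(\lambda^{\nu n})$. ∎

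## 5. Equidistribution of towers

The next lemma says that a measure which transforms almost like Lebesgue measure has almost constant density.

**Lemma 4.** *There are $C$ and $\theta\in(\lambda,1)$, depending only on $V$, with the following property. Let $W$ be an arc, possibly the circle cut at a point, with $\mu(W)\ge4\ell_n$. Let $\sigma$ be a nonatomic nonnegative measure on $W$ with $\bar\sigma:=\sigma(W)/|W|\le1$. Let $\epsilon_m\ge0$, and suppose that*
$$\frac{\sigma(f^jA)}{|f^jA|}\ge\min\Big\{1,\frac1{|f^jA|}\int_ADf^j\,d\sigma\Big\}-\epsilon_m \tag{4}$$
*whenever $m\ge n$, $0\le j<q_{m+1}$, $\ell_m\le\mu(A)\le2\ell_m$, and $A$ and $f^jA$ are subarcs of $W$. Then every subarc $I\subset W$ with $\mu(I)\ge4\ell_n$ satisfies*
$$\frac{\sigma(I)}{|I|}\ge\bar\sigma-C\sup_{m\ge n}\theta^{m-n}\epsilon_m .$$

*Proof.* For $m\ge n$ put
$$e_m=\bar\sigma-\inf\{\sigma(I)/|I|:\ I\subset W,\ \mu(I)\ge4\ell_m\}\in[0,1].$$
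By subdivision, the infimum may be restricted to arcs with $4\ell_m\le\mu(I)\le8\ell_m$.

Fix $m\ge n$ and an integer $k\ge1$, to be chosen later. The constants in Steps 1 and 2 do not depend on $k$. Put
$$\alpha=\bar\sigma-e_{m+k},\qquad v=\sigma-\alpha\,dx,\qquad\eta=\sup_{l>k}\lambda^le_{m+l}.$$

*Step 1: $v$ is almost nonnegative on arcs.* We claim that for arcs $B'\subset B\subset W$ with $\mu(B)\ge\ell_m$,
$$v(B')\ge-C\eta|B|. \tag{5}$$
If $\mu(B')\ge4\ell_{m+k}$, then $v(B')\ge0$. Otherwise $4\ell_{m+l}\le\mu(B')<4\ell_{m+l-1}$ for some $l>k$. In that case $v(B')\ge-e_{m+l}|B'|$, and $|B'|\le C\lambda^l|B|$ by Lemma 1. This proves (5).

*Step 2: transporting mass.* Subdivide $W$ into arcs of $\mu$-measure between $\ell_m$ and $2\ell_m$. One of them, say $A$, has $\sigma(A)\ge\bar\sigma|A|$. Thus $v(A)\ge e_{m+k}|A|$.

Let $I\subset W$ satisfy $4\ell_m\le\mu(I)\le8\ell_m$. An orbit segment of length $q_{m+1}$ has gaps of $\mu$-measure less than $2\ell_m$. Hence $A'=f^jA\subset I$ for some $0\le j<q_{m+1}$. The function $w=Df^j\,|A|/|A'|$ has mean $1$ on $A$. By (1), $w\ge c_0:=e^{-2V}$ and $\sup_A w+\operatorname{Var}_Aw\le C$.

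Let $F$ be the distribution function of $v$ on $A$, and let $F^*(x)=\max_{y\le x}F(y)$. Both are continuous, $F^*$ is nondecreasing, and $0\le F^*-F\le C\eta|A|$ by (5). Integration by parts gives
$$\int_A(w-c_0)\,dv\ge\int_A(w-c_0)\,d(F-F^*)\ge-C\eta|A|.$$
Consequently
$$\frac1{|A'|}\int_ADf^j\,d\sigma=\alpha+\frac1{|A|}\int_Aw\,dv\ge\alpha+c_0e_{m+k}-C\eta .$$
The right side is at most $\bar\sigma\le1$. So (4) gives
$$v(A')\ge(c_0e_{m+k}-C\eta-\epsilon_m)|A'|.$$
By Lemma 1, $|A'|\ge c|I|$. Applying (5) to the at most two components of $I\setminus A'$, we obtain
$$v(I)/|I|\ge c_1e_{m+k}-C_1\eta-\epsilon_m$$
with $0<c_1<1$. Taking the infimum over $I$ yields
$$e_m\le(1-c_1)e_{m+k}+C_1\sup_{l>k}\lambda^le_{m+l}+\epsilon_m. \tag{6}$$

*Step 3: iteration.* Choose $k$ with $C_1\lambda^{k/2}\le c_1/2$. Then choose $\theta\in(\sqrt\lambda,1)$ so close to $1$ that
$$\zeta:=(1-c_1)\theta^{-k}+c_1/2<1.$$
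The number $e^*=\sup_{m\ge n}\theta^{m-n}e_m$ is finite. Multiplying (6) by $\theta^{m-n}$ gives
$$e^*\le\zeta e^*+\sup_{m\ge n}\theta^{m-n}\epsilon_m.$$
Since $e_n\le e^*$, the lemma follows. ∎

**Lemma 5.** *For a tower of level $n$, an integer $3\le m\le n$, and an arc $I$ with $\mu(I)\ge4\ell_m$,*
$$\Big|\frac{|U\cap I|}{|I|}-|U|\Big|\le C\theta^{n-m}.$$

*Proof.* Let $W$ be the circle cut at an endpoint of $I$. Let $\sigma=u\,dx$, where $u=1_U$ or $u=1-1_U$. We verify (4) at each scale $i\ge m$. For $i>n$ it holds trivially with $\epsilon_i=1$.

Let $i\le n$, $j<q_{i+1}$ and $\ell_i\le\mu(A)\le2\ell_i$. We have $u\circ f=u$ outside the two arcs $f^{-1}J$ and $f^{q-1}J$. If $J'$ is either of these, the arcs $f^{-t}J'$, $0\le t<j$, have $\mu$-measure at most $\ell_n\le\ell_i$. Their left endpoints are $\ell_i$-separated with respect to $\mu$, so at most four of them meet $A$.

By Lemma 1, it follows that $u\circ f^j=u$ on $A$ outside a set of length at most $C\lambda^{n-i}|A|$. By (1),
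$$\Big|\sigma(f^jA)-\int_ADf^j\,d\sigma\Big|=\Big|\int_A(u\circ f^j-u)Df^j\,dx\Big|\le C\lambda^{n-i}|f^jA|.$$
So we may take $\epsilon_i=C\lambda^{n-i}$. Since $\lambda<\theta$, we have $\sup_{i\ge m}\theta^{i-m}\epsilon_i\le C\theta^{n-m}$. Lemma 4, applied to both choices of $u$, gives the result. ∎

Fix a base point. Let $\mathcal D_k$ be the partition of $\mathbb T$ into $2^k$ consecutive arcs of equal $\mu$-measure starting at that point.

**Proof of the estimates for $\gamma_n$ in Theorem 1.** For $m\ge3$ let $\mathcal Q_m=\mathcal D_k$, where $4\ell_m\le2^{-k}<8\ell_m$. Let $\mathcal Q_2$ be the trivial partition. Let $\mathbb E_m$ be conditional expectation on $\mathcal Q_m$ with respect to Lebesgue measure, and put $h_m=\mathbb E_mN-\mathbb E_{m-1}N$. Then
$$s-|U|\bar N=\int_U(N-\mathbb E_nN)+\sum_{m=3}^n\int(\mathbb E_m1_U-|U|)\,h_m .$$
Each atom of $\mathcal Q_n$ meets boundedly many floors, because their left endpoints are $\ell_n$-separated with respect to $\mu$. So the first integral is at most $C\Omega_n$ in absolute value. Lemma 5 now gives
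$$\gamma_n\le C\Omega_n+C\sum_{m=3}^n\theta^{n-m}\|h_m\|_{L^1}. \tag{7}$$

We have $\|h_m\|_{L^1}=\int N\chi_m$ with $\chi_m=(\mathbb E_m-\mathbb E_{m-1})\operatorname{sgn}h_m$. The $\chi_m$ are martingale differences bounded by $2$. They are subgaussian with constant $2$, by the Azuma–Hoeffding bound $\mathbb E_{m-1}e^{t\chi_m}\le e^{2t^2}$. By (2), the sequence $(\|h_m\|_{L^1})$ has $\ell^2$ norm at most $C\Lambda$. Together with (3), (7) and Young's convolution inequality, this proves (a).

Finally, $\|h_m\|_{L^1}\le\|\Pi_{\mathcal Q_m}N\|_{L^1}+\|\Pi_{\mathcal Q_{m-1}}N\|_{L^1}$. By §4 this tends to zero in case (b), and does so exponentially in case (c). The same is true of $\Omega_n$. Thus (7) completes the proof of Theorem 1. ∎

## 6. The Rauzy–Veech setting

We check that Theorem 1 covers the setting of [BCD], and contains the $C^1$ assertions made there.

**Genus one.** In [BCD] this means an irreducible generalized interval exchange with at most two discontinuities. With one discontinuity, it is a circle homeomorphism. With two, its continuity intervals $A<B<C$ satisfy $fC<fB<fA$.

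In the second case, adjoin a copy $B'$ of $B$ on the right. Replace $f|_B$ by the translation $B\to B'$, and map $B'$ onto $fB$ by the copy of $f|_B$. The result is a circle homeomorphism whose first return map to the original interval is $f$. The branches of the renormalizations of $f$ are regular towers for this homeomorphism, with the same $G$ and $s$. The mean nonlinearity is unchanged. So Theorem 1 applies whenever the rotation number is irrational.

**Bounded combinatorics.** Let $I^n_\alpha$ and $q^n_\alpha$ be the bases and heights after $n$ elementary steps. Each step adds the winner's height to the loser's. The $k$-bounded condition provides a winner–loser chain between any two letters within $2k$ steps. Hence the product of any $2k$ consecutive Rauzy–Veech matrices has positive, bounded entries.

It follows that the heights are mutually comparable, and that their sum at least doubles every $2k$ steps. All heights therefore tend to infinity. This excludes periodic orbits, so $\rho$ is irrational.

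The measures $\mu(I^n_\alpha)$ obey the transposed recursion, so they too are mutually comparable. Since $\sum_\alpha q^n_\alpha\mu(I^n_\alpha)=1$, we get $q^n_\alpha\mu(I^n_\alpha)\ge c$, with $c$ depending on the combinatorial bound.

If $q_m<q^n_\alpha\le q_{m+1}$, the tower has level $m$ and $\mu(I^n_\alpha)\le1/q_{m+1}$. Thus $cq_{m+1}\le q^n_\alpha\le q_{m+1}$, and each $m$ arises from boundedly many $n$. Square-summability and exponential decay in the level therefore imply the same properties in elementary steps.

## 7. Proof of Theorem 3

Constants may now depend on $f$ and $g$. Put
$$\phi=\log Dg\circ h-\log Df,\qquad S_j\phi=\sum_{i<j}\phi\circ f^i,\qquad\kappa_n=\|S_{q_n}\phi\|_\infty,\qquad\sigma(E)=|h(E)|.$$
Then
$$\sigma(f^jE)=\int_EDf^j\,e^{S_j\phi}\,d\sigma. \tag{8}$$

By break-equivalence, $\phi$ is continuous. Its increment across an arc $J$ is $\int_{hJ}D\log Dg-\int_JD\log Df$. Both mean nonlinearities vanish. So for any tower $(J,j)$ of level $n$, the increment of $S_j\phi$ across $J$ is at most $b_n:=\gamma_n(f)+\gamma_n(g)$ in absolute value.

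We claim that
$$\kappa_n\le2b_n\qquad(n\ge3). \tag{9}$$
By Denjoy's inequality $\kappa_n$ is bounded, so $\int\phi\,d\mu=0$. Hence $S_{q_n}\phi(x_0)=0$ for some $x_0$. For $0\le j<q_{n+1}$,
$$|S_{q_n}\phi(f^jx_0)|=|S_j\phi(f^{q_n}x_0)-S_j\phi(x_0)|\le b_n.$$
Every point is joined to some such $f^jx_0$ by an arc of $\mu$-measure at most $\ell_n$. Across this arc $S_{q_n}\phi$ changes by at most $b_n$. This proves (9).

**Part (b).** By (9) and Theorem 1(c), $\sum a_{n+1}\kappa_n<\infty$. Every $j\ge0$ has an expansion $j=\sum t_iq_i$ with integers $0\le t_i\le a_{i+1}$. Hence $\sup_j\|S_j\phi\|_\infty<\infty$.

The Gottschalk–Hedlund theorem says that a continuous function with bounded Birkhoff sums, over a minimal homeomorphism of a compact metric space, is a continuous coboundary. So $\phi=\psi\circ f-\psi$ with $\psi$ continuous. Normalize $\psi$ so that $\tilde\sigma=e^{-\psi}\sigma$ is a probability measure.

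By (8), $\tilde\sigma(f^jE)=\int_EDf^j\,d\tilde\sigma$. Lemma 4 with all $\epsilon_m=0$ gives $\tilde\sigma(I)\ge|I|$ for every arc $I$. Thus $\tilde\sigma$ is Lebesgue measure, and $Dh=e^\psi$.

**Part (a).** By (9) and Theorem 1(a), $(\kappa_n)\in\ell^2$. For large $k$, let $n=n(k)$ be the least integer with $4\ell_n\le2^{-k-1}$. Bounded type implies that $2^{-k}\le C\ell_n$, and that $k\mapsto n(k)$ has fibres of bounded size.

Let $W\in\mathcal D_k$. Suppose that $m\ge n$, $0\le j<q_{m+1}$, and $f^jW$ meets $W$. We claim that
$$\|S_j\phi\|_\infty\le\epsilon_m:=C\sum_{i=n}^{m+1}\kappa_i. \tag{10}$$
Write $j=j'+\sum_{i=n}^mt_iq_i$ with $0\le j'<q_n$ and $0\le t_i\le a_{i+1}$. The number $j\rho$ is within $C\ell_n$ of an integer, and $\sum_{i\ge n}a_{i+1}\ell_i\le C\ell_n$. Hence $|j'\rho-p'|\le C\ell_n$ for some integer $p'$.

Expand $(j',p')$ in the basis $(q_n,p_n),(q_{n+1},p_{n+1})$ of $\mathbb Z^2$. The coefficients have absolute values
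$$|j'p_i-p'q_i|\le j'\ell_i+q_i|j'\rho-p'|\le C,\qquad i\in\{n,n+1\}.$$
The function $j\mapsto\|S_{|j|}\phi\|_\infty$ is subadditive on $\mathbb Z$, so (10) follows.

Let $X_k$ be the function equal to $\sigma(W)/|W|$ on each $W\in\mathcal D_k$. This is a positive martingale for Lebesgue measure. Write $X_{k+1}=(1+\xi_k)X_k$, so that $\xi_k$ has mean zero on each $W\in\mathcal D_k$.

By (8), (10) and the inequality $e^{-\epsilon}x\ge\min(1,x)-\epsilon$ for $x\ge0$, the measure $\sigma/X_k$ on $W$ satisfies (4). Apply Lemma 4 to the two atoms of $\mathcal D_{k+1}$ in $W$. We obtain
$$\xi_k\ge-C\tilde\kappa_k,\qquad\tilde\kappa_k:=\sum_{i\ge n(k)}\theta^{i-n(k)}\kappa_i .$$
The sequence $(\tilde\kappa_k)$ lies in $\ell^2$.

These two atoms have comparable lengths. Indeed, each splits into boundedly many arcs of $\mu$-measure between $\ell_n$ and $2\ell_n$, and adjacent arcs of this kind have comparable lengths by Lemma 1. Since $\xi_k$ has mean zero on $W$, it follows that $|\xi_k|\le C\tilde\kappa_k$.

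For $p\ge2$, the bound $(1+\xi)^p\le1+p\xi+C_p\xi^2$ on $-1\le\xi\le C$ now gives
$$\int X_{k+1}^p\le(1+C_p\tilde\kappa_k^2)\int X_k^p .$$
So $(X_k)$ is bounded in every $L^p$, $p<\infty$, and converges there to some $X$. The measures $\sigma$ and $X\,dx$ agree on every $\mathcal D_k$, hence are equal. Thus $h$ is absolutely continuous with $Dh=X$. Exchanging $f$ and $g$ gives the same conclusion for $h^{-1}$. ∎

## 8. Proof of Theorem 2

Let $\psi$ be a real function on $\mathbb T$ with $e^\psi\in L^1$. Suppose that $\psi(\cdot+\rho)-\psi$ agrees a.e. with an absolutely continuous function $\varphi$. Put
$$H(x)=\frac{\int_0^xe^\psi}{\int_0^1e^\psi},\qquad f(H(x))=H(x+\rho).$$
Both $H$ and $H^{-1}$ are absolutely continuous. Hence so is $f$, and $Df=\exp(\varphi\circ H^{-1})$ a.e. It follows that $f$ is a $C^1$ diffeomorphism in $\mathcal P$, with
$$(N\circ H)\,DH=\varphi',\qquad V=\|\varphi'\|_{L^1},\qquad\bar N=0. \tag{11}$$

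The map $H$ conjugates the Rauzy–Veech induction of the rotation to that of $f$. For the rotation, let $\alpha_n$ and $\beta_n$ be the lengths of the left and right intervals at step $n$. They evolve by the subtractive Euclidean algorithm. The left interval $I_n=[0,\alpha_n)$ returns after $Q_n$ iterates, translated by $\beta_n\equiv Q_n\rho \pmod 1$. Put
$$P_n=\log Df^{Q_n}\circ H=\psi(\cdot+\beta_n)-\psi .$$

Every $DM_t$ is monotone, and $DG_n\ge e^{-V}$. Hence, for $x<y<z$ in $\bar I_n$,
$$E_n\ge\tfrac12e^{-V}\min\{P_n(x)-P_n(y),\ P_n(z)-P_n(y)\}. \tag{12}$$
Every $D^2M_t$ has constant sign, so also
$$E_n'\ge e^{-V}\min\Big\{\int_{I_n}(P_n')^+,\ \int_{I_n}(P_n')^-\Big\}. \tag{13}$$

For the golden mean the winners alternate, so the combinatorics are bounded. In that case $\{\alpha_n,\beta_n\}=\{\rho^{n+1},\rho^{n+2}\}$, $\ell_n=\rho^{n+1}$, and $Q_n\asymp q_n\asymp\rho^{-n}$.

### Tent functions: parts (a) and (d)

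Let $\psi$ be the sum over $k\ge1$ of tent functions of height $c_k\le1$ supported on $[w_k,3w_k]$. Assume
$$3w_1<1,\qquad3w_{k+1}\le w_k,\qquad\sum c_k<\infty,\qquad c_{k+1}/w_{k+1}\ge2c_k/w_k .$$
Then $\psi$ is absolutely continuous and $e^{-1}\le DH\le e$. Moreover $|\psi'|\le c_k/(2w_k)$ on $[3w_k,1]$. Applying (12) at the points $w_k,2w_k,3w_k$ gives
$$E_n\ge\tfrac14e^{-V}c_k\qquad\text{whenever }\alpha_n,\beta_n\ge3w_k. \tag{14}$$

*Part (a).* Take $c_k=(\log(1/w_k))^{-1/2}$. By (11),
$$\int|N|L(|N|)\le C\sum_kc_kL(C/w_k)$$
with $C$ absolute. If $w_k$ decreases fast enough, this sum is finite and the assumptions above hold.

For some $c>0$ and all large $k$, (14) applies to every $n$ between $c\log(1/w_k)$ and $2c\log(1/w_k)$. The sum of $E_n^2$ over each such block is bounded below by a positive constant. Since the blocks go to infinity, $\sum E_n^2=\infty$.

*Part (d).* Take $a_1=3$, $a_{k+1}=q_k^3$, $w_k=\ell_k/3$ and $c_k=w_k^{1/3}$. The assumptions hold, since $w_k/w_{k+1}\ge3$ and $3^{2/3}>2$. Also
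$$\int|\psi'|^{4/3}=2\sum w_k^{1/9}<\infty,$$
so $N\in L^{4/3}$.

The Euclidean algorithm passes through the pairs $\{\ell_{k-1}-i\ell_k,\ \ell_k\}$, $0\le i<a_{k+1}$, and (14) applies to each of them. Since $\ell_k\ge1/(4a_{k+1}q_k)$, for every $k$ we get
$$\sum_nE_n^2\ge c\,a_{k+1}\ell_k^{2/3}\ge c'q_k^{1/3}.$$
So the sum is infinite.

### Lacunary series: parts (b) and (c)

Let $\rho$ be the golden mean, and take
$$\psi(x)=\sum_kc_k\sin(2\pi\nu_kx),\qquad\nu_k=q_{m_k},$$
where $(m_k)$ is increasing and $(c_k)\in\ell^2$ is positive.

A lacunary trigonometric series with $\ell^2$ coefficients lies in every $L^p$, $p<\infty$, and the exponential of any multiple of it is integrable [Z, Chapter V, §8]. This applies to $\psi$. It also applies to $\varphi'$, whose coefficients are $O(c_k)$ because $q_m\ell_m\le1$. By (11) and the Cauchy–Schwarz inequality,
$$\int|N|^p=\int|\varphi'|^p(DH)^{1-p}<\infty\qquad(p<\infty).$$

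The $k$-th term of $P_n$ is a sinusoid of frequency $\nu_k$ and amplitude $A_{k,n}=2c_k|\sin(\pi\nu_kQ_n\rho)|$. The distance from $\nu_kQ_n\rho$ to $\mathbb Z$ is at most $\min(Q_n\ell_{m_k},\nu_k\beta_n)$. It equals $Q_n\ell_{m_k}$ when that number is at most $1/2$. So there are absolute constants $C,c,n_0$ such that
$$A_{k,n}\le Cc_k\rho^{|m_k-n|}\quad\text{for all }k,n, \tag{15}$$
$$A_{k,n}\ge c\,c_k\rho^{m_k-n}\quad\text{and}\quad\nu_k\alpha_n\ge2\qquad\text{if }n\le m_k-n_0. \tag{16}$$

*Part (b).* Take $c_k=k^{-1/2}/\log(k+1)$ and $m_k=Rk$, with $R$ a large integer. Let $n=Rk-n_0$. We have $c_j\le(1+|j-k|)^2c_k$. Thus, for $R$ large and independent of $k$, (15) and (16) give
$$\sum_{j\ne k}A_{j,n}\le\tfrac12A_{k,n}.$$
The interval $\bar I_n$ contains a consecutive maximum, minimum and maximum of the $k$-th sinusoid. Applying (12) at these points gives $E_{Rk-n_0}\ge c'c_k$. Since $\sum c_k^r=\infty$ for $r<2$, part (b) follows.

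*Part (c).* Take $c_k=b^k$, with $0<b\le1/2$ a small absolute constant. Then $\psi$ and $\varphi'$ are continuous, so $f$ is $C^2$. Also $V$ is bounded by an absolute constant.

The $j$-th term of $P_n'$ has amplitude $B_j=2\pi\nu_jA_{j,n}$. For $\sqrt{m_k}\le n\le m_k-n_0$, (15) and (16) give
$$B_k\ge c\,b^k\rho^{-n},\qquad\sum_{j>k}B_j\le Cb^{k+1}\rho^{-n},\qquad\sum_{j<k}B_j\le4\pi\sum_{j<k}\nu_j .$$
Fix $b$ small, and then choose each $m_k$ large in terms of its predecessors. We obtain $\sum_{j\ne k}B_j\le B_k/4$ throughout this range of $n$.

The interval $I_n$ contains at least two periods of the $k$-th sinusoid. So each of the inequalities $P_n'\ge B_k/4$ and $P_n'\le-B_k/4$ holds on at least one sixth of $I_n$. By (13),
$$E_n'\ge c''b^k\qquad(\sqrt{m_k}\le n\le m_k-n_0),$$
with $c''>0$ absolute. When choosing $m_k$, require also that $\varepsilon_n\le c''b^k$ for all $n\ge\sqrt{m_k}$. Then $E'_n\ge\varepsilon_n$ on the union of these ranges, which has upper density one. ∎
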